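\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\subL}{{\tilde{\mathfrak{L}}}}
\newcommand{\lk}{{(\mathfrak{l},k)}}
\newcommand{\pop}{\mathcal{T}}
\newcommand{\trir}{\triangleright}
\newcommand{\trineg}{\blacktriangleright}
\newcommand{\rhot}{\tilde{\rho}_{\blacktriangleright}}

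\title{Taylor's formula and a short proof of the translation theorem
for rough paths based on multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Linares's theorem that translations
preserve rough paths based on multi-indices. By Taylor's formula, a translation
is a substitution of variables in a polynomial ring. It commutes with the
derivation of that ring, which gives Chen's relation, and the degree of a
product gives the H\"older bounds. One estimate covers the three cases of the
theorem. No Hopf algebra and no associative product of forests is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note concerns the algebraic renormalization of scalar rough differential
equations
\begin{equation}\label{rde}
 dY_t=\sum_{\mfl\in\mfL}a_\mfl(Y_t)\,dX^\mfl_t ,
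\end{equation}
with finitely many drivers $X^\mfl$ and smooth nonlinearities
$a_\mfl:\R\to\R$. A rough path prescribes the coefficients of a local expansion
of $Y$. These are indexed by words in the theory of Lyons \cite{Lyons} and by
trees in that of Gubinelli \cite{Gub}. Following the approach of Otto, Sauer,
Smith and Weber \cite{OSSW}, Linares \cite{Lin} indexed them by monomials in
variables $\z_\lk$, which stand for the Taylor coefficients
$\frac1{k!}a_\mfl^{(k)}$. Adding counterterms to the $a_\mfl$ corresponds to a
\emph{translation} of the rough path, a notion developed for words and trees by
Bruned, Chevyrev, Friz and Prei\ss{} \cite{BCFP}. The main theorem of \cite{Lin},
in Subsection 4.3 there, states that the translation of a multi-index rough path
is a rough path, and gives its H\"older exponent.

\medskip

In \cite{Lin}, translations are exponentials of an insertion pre-Lie product,
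in the sense of Guin and Oudom \cite{GO}. They are constructed by transposing
enveloping algebras, with a separate grading for each of two classes of
counterterms. Chen's relation is then obtained from a generalized Leibniz rule
and a lift of the translation to a second enveloping algebra, and the bounds are
obtained by counting insertions. Bellingeri, Bruned and Hou
\cite[Section 4]{BBH} also study the regularity of translated rough paths, for
general finitely supported counterterms. They work with forests of
multi-indices, on which translations are morphisms for a product of
Grossman--Larson type. The idea on which we rely is older. Linares, Otto and
Tempelmayr \cite[Section 6]{LOT} described the translation of a drift as an
algebra morphism of the polynomial ring that commutes with its derivation $D$.
The same idea underlies the substitution law of Bruned, Ebrahimi-Fard and Hou
\cite[Section 4]{BEH}.

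\medskip

Our purpose is to show that the whole theorem can be proved inside this
polynomial ring. The algebraic identities we use are known, and are credited
where they appear; the contribution is the shorter route through them. We take
definitions from \cite{Lin}, but no result from there or from the other
references. Section \ref{sec:prelim} contains the only induction of the paper,
which puts Guin--Oudom exponentials in closed form (Lemma \ref{lem:order}). In
Section \ref{sec:rp}, it expresses Chen's relation through sums, products and $D$
alone. In Section \ref{sec:ren}, it shows that the translations of \cite{Lin} are
substitutions (Proposition \ref{prop:subst}). The theorem follows in a few
lines, for arbitrary counterterms and with a separate regularity for each driver
(Theorem \ref{thm:main}). Section \ref{sec:trees}, which is not needed for the
theorem, gives a direct proof that the dictionary from trees to multi-indices
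respects insertion.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Polynomials and series}\label{sub:poly}

Let $\A$ be the ring of real polynomials in the variables $\z_\lk$,
$\lk\in\mfL\times\N_0$. Its monomials $\z^\beta$ are indexed by the finitely
supported maps $\beta:\mfL\times\N_0\to\N_0$, and $\pi_\beta$ denotes the
coefficient of $\z^\beta$ in $\pi$. The \emph{length} and the \emph{weight} of
$\z^\beta$ are
\[
 \ell(\beta):=\sum_{\lk}\beta\lk,\qquad [\beta]:=\sum_{\lk}(1-k)\beta\lk .
\]
Both are additive under products. Let $D$ be the derivation of $\A$ with
\[
 D\z_\lk=(k+1)\z_{(\mfl,k+1)} .
\]
It preserves length and lowers weight by one.

Set $\pop:=\{\beta\,|\,[\beta]=1\}$. We write $T$ for the space of finite linear
combinations of the $\z^\beta$, $\beta\in\pop$, and $T^*$ for the space of formal
series in them. For $\beta\in\pop$ we have $\sum_\lk k\beta\lk=\ell(\beta)-1$.
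Hence $\ell(\beta)\geq1$, and $\pop$ has finitely many elements of each length.

All series below have finitely many monomials of each length. Products and $D$
act on such series termwise, and so does any linear map of $\A$ that does not
decrease length. For these operations, the terms of length at most $m$ in the
output depend only on the terms of length at most $m$ in the input. Identities
between them therefore pass from polynomials to series.

\subsection{The Guin--Oudom exponential in closed form}

Let $L$ be a vector space with a bilinear product $\trir$. For $a,b\in L$ and $U$
in the tensor algebra over $L$, define recursively
\begin{equation}\label{star}
 1\star a:=a,\qquad (bU)\star a:=b(U\star a)-U\star(b\trir a).
\end{equation}
Iterated products $a_1\star\dots\star a_n$ are bracketed from the left, and
$a^{\star0}:=1$. A linear map $\psi:L\to\operatorname{End}(\A)$ extends
multiplicatively to the tensor algebra, and we set
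\begin{equation}\label{exp}
 \psi(\exp_\trir a):=\sum_{n\geq0}\frac1{n!}\,\psi(a^{\star n}).
\end{equation}
If $a$ is a formal series in a basis of $L$, then $a^{\star n}$ is expanded
multilinearly. We will see in each case that \eqref{exp} is coefficientwise a
finite sum.

These are the definitions of \cite[Subsections 2.1 and 2.3]{Lin}. There
\eqref{star} is read in the enveloping algebra, a quotient of the tensor algebra
through which $\psi$ factors, so the resulting operators are the same. We will
use neither this quotient nor the pre-Lie identity.

\begin{lemma}\label{lem:order}
Let $\{\partial_i\}_i$ be derivations of $\A$ such that each polynomial is
annihilated by all but finitely many of them. Let $v_i:L\to\A$ be linear maps, and
set $\psi(a):=\sum_i v_i(a)\partial_i$. Assume that
\begin{equation}\label{flat}
 v_i(b\trir a)=\psi(b)v_i(a)\quad\text{for all $a,b\in L$ and all $i$.}
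\end{equation}
Then
\begin{equation}\label{order}
 \psi(a_1\star\dots\star a_n)
 =\sum_{i_1,\dots,i_n}v_{i_1}(a_1)\cdots v_{i_n}(a_n)\,
 \partial_{i_1}\cdots\partial_{i_n}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to iterate the identity
$\psi(U\star a)=\sum_i v_i(a)\psi(U)\partial_i$, which we prove for all $a\in L$
by induction on the word $U$. For $U=1$ it is the definition of $\psi$. If it
holds for $U$, then \eqref{star} and \eqref{flat} give, for $\pi\in\A$,
\[
 \psi\big((bU)\star a\big)\pi
 =\psi(b)\Big(\sum_i v_i(a)\,\psi(U)\partial_i\pi\Big)
 -\sum_i\big(\psi(b)v_i(a)\big)\,\psi(U)\partial_i\pi .
\]
Since $\psi(b)$ is a derivation, this equals
$\sum_i v_i(a)\,\psi(bU)\partial_i\pi$.
\end{proof}

\begin{remark}
The two instances of \eqref{order} used below are obtained separately, by this
same cancellation, in \cite[Subsections 3.1 and 4.1]{Lin}. See also
\cite[Section 4]{LOT} and \cite[Section 4]{BEH}.
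\end{remark}

\section{Chen's relation for multi-indices}\label{sec:rp}

The space $T$ is closed under the product $(f,g)\mapsto fDg$, because $Dg$ has
weight $0$. Let $\exp_D$ be the exponential of this product, and let
$\rho_D(f):=fD$.

\begin{lemma}\label{lem:shift}
For all $f,g\in T^*$,
\begin{equation}\label{shift}
 \rho_D(\exp_D f)\,g=\sum_{n\geq0}\frac1{n!}\,f^nD^ng\ \in T^* .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:order} with $L=T$, the single derivation $D$, and $v(f)=f$.
Condition \eqref{flat} is the definition of the product. We get
$\rho_D(\z^{\beta_1}\star\dots\star\z^{\beta_n})
=\z^{\beta_1}\cdots\z^{\beta_n}D^n$, and so $\rho_D(f^{\star n})=f^nD^n$. The
monomials of $f^nD^ng$ have weight $n+(1-n)=1$ and length greater than $n$.
Thus the sum is coefficientwise finite and belongs to $T^*$.
\end{proof}

\begin{definition}[{\cite[Subsection 3.2]{Lin}}]\label{def:rp}
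Let $\alpha\in(0,1)$. A map $\x:[0,1]^2\to T^*$ is an \emph{$\alpha$-rough path}
if it satisfies Chen's relation
\begin{equation}\label{chen}
 \x_{st}=\x_{su}+\rho_D(\exp_D\x_{su})\,\x_{ut},\qquad 0\leq s<u<t\leq1,
\end{equation}
and, for every $\beta\in\pop$, the bound
\begin{equation}\label{holder}
 |\x_{st\,\beta}|\lesssim|t-s|^{\alpha\ell(\beta)},\qquad 0\leq s<t\leq1 .
\end{equation}
\end{definition}

Here and below, implicit constants may depend on everything except $s$ and $t$.

\begin{remark}
Rough paths are first introduced in \cite{Lin} up to length
$\lfloor\alpha^{-1}\rfloor$, and are then identified with their extension to all
lengths. The translation theorem is stated there for the extended object, which
is that of Definition \ref{def:rp}. By \eqref{shift}, the $\beta$-component of
\eqref{chen} involves only lengths up to $\ell(\beta)$. So the conclusions below
hold for the truncated paths as well.
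\end{remark}

\section{Algebraic renormalization by substitution}\label{sec:ren}

\subsection{Infinitesimal generators}

A counterterm is an element $\bc=(c_\mfl)_{\mfl\in\mfL}$ of $R:=T^\mfL$. It
represents the change $a_\mfl\mapsto a_\mfl+c_\mfl$ in \eqref{rde}. Its generator
is the derivation
\begin{equation}\label{gen}
 \rhot(\bc):=\sum_{\lk}\Big(\frac1{k!}D^kc_\mfl\Big)\,\partial_{\z_\lk}
\end{equation}
of $\A$. As $D^kc_\mfl$ and $\z_\lk$ both have weight $1-k$, this derivation
preserves weight, and hence $T$. The insertion product on $R$ and the translation
by $\bc$ are defined in \cite[Subsections 4.1 and 4.3]{Lin} by
\[
 (\bb\trineg\bc)_\mfl:=\rhot(\bb)c_\mfl,\qquad
 T_\bc:=\rhot(\exp_\trineg\bc).
\]
The basis vector $\mathsf{r}^{(\gamma,\mfl)}$ used there is the family with entry
$\z^\gamma$ at $\mfl$ and $0$ elsewhere.

The next lemma is the classical fact that evolutionary vector fields commute with
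the total derivative, cf.\ \cite[Chapter 5]{Olver} and
\cite[Subsection 4.1]{Lin}.

\begin{lemma}\label{lem:comm}
For every $\bb\in R$, the derivation $\rhot(\bb)$ commutes with $D$.
\end{lemma}

\begin{proof}
The commutator is a derivation. It vanishes on every variable, because
$\rhot(\bb)D$ and $D\rhot(\bb)$ both send $\z_\lk$ to $\frac1{k!}D^{k+1}b_\mfl$.
\end{proof}

\subsection{Translations are substitutions}

\begin{proposition}\label{prop:subst}
For every $\bc\in R$, the map $T_\bc$ is the algebra endomorphism of $\A$ given by
\begin{equation}\label{subst}
 T_\bc\z_\lk=\z_\lk+\frac1{k!}D^kc_\mfl .
\end{equation}
It commutes with $D$, preserves weight and does not decrease length. In
particular, it acts termwise on $T^*$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:order} with $L=R$, $i=\lk$, $\partial_i=\partial_{\z_i}$ and
$v_i(\bc)=\frac1{k!}D^kc_\mfl$. Condition \eqref{flat} reads
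$D^k\rhot(\bb)c_\mfl=\rhot(\bb)D^kc_\mfl$, and holds by Lemma \ref{lem:comm}. For
$\pi\in\A$ we obtain the finite sum
\[
 T_\bc\pi=\sum_{n\geq0}\frac1{n!}\sum_{i_1,\dots,i_n}
 v_{i_1}(\bc)\cdots v_{i_n}(\bc)\,\partial_{i_1}\cdots\partial_{i_n}\pi .
\]
By Taylor's formula, this is $\pi$ with each $\z_i$ replaced by
$\z_i+v_i(\bc)$, which proves \eqref{subst}.

Each $\rhot(\bc^{\star n})$ is a linear combination of compositions of operators
$\rhot(\bb)$, so $T_\bc$ commutes with $D$ by Lemma \ref{lem:comm}. Finally, the
monomials on the right of \eqref{subst} have weight $1-k$ and length at least
$1$.
\end{proof}

\subsection{The translation theorem}

For $N\in\N$, let $R^{(N)}$ be the set of $\bc\in R$ whose monomials all have
length at most $N$. The theorem in \cite{Lin} concerns two subsets of it. The
set $R^{(N)}_{\geq2}$ consists of those $\bc$ whose monomials have length at least
$2$. For $\emptyset\neq\subL\subset\mfL$, the set $R^{(N)}_\subL$ consists of those
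$\bc$ such that $c_\mfl=0$ for $\mfl\notin\subL$, and every monomial of $\bc$
contains a variable with label outside $\subL$. Items (i)--(iii) below are that
theorem.

\begin{theorem}\label{thm:main}
Let $\x$ be an $\alpha$-rough path. Let $\alpha_\mfl\geq\alpha$, $\mfl\in\mfL$, be
such that for every $\gamma\in\pop$
\begin{equation}\label{inhom}
 |\x_{st\,\gamma}|\lesssim|t-s|^{|\gamma|},\qquad
 |\gamma|:=\sum_{\lk}\alpha_\mfl\,\gamma\lk ;
\end{equation}
the choice $\alpha_\mfl=\alpha$ is always possible. Let $\bc\in R$, and let
$N_\mfl\geq1$ bound the lengths of the monomials of $c_\mfl$. Then $T_\bc\x$ is a
$\theta$-rough path for every $\theta\in(0,1)$ with
\[
 \theta\leq\min_{\mfl\in\mfL}\frac{\alpha_\mfl}{N_\mfl}.
\]
In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $\bc\in R^{(N)}_{\geq2}$, then $T_\bc\x$ is an $\alpha/N$-rough path.
 \item If $\bc\in R^{(N)}_\subL$, then $T_\bc\x$ is an $\alpha/N$-rough path.
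 \item Let $\bc\in R^{(N)}_\subL$, and let \eqref{inhom} hold with
 $\alpha_\mfl\geq\alpha$ for $\mfl\in\subL$ and $\alpha_\mfl=\alpha$ for
 $\mfl\notin\subL$. Set $\underline\alpha:=\min_{\mfl\in\subL}\alpha_\mfl$. Then
 $T_\bc\x$ is an $\big(\alpha\wedge(\underline\alpha/N)\big)$-rough path.
\end{enumerate}
\end{theorem}

\begin{proof}
Write \eqref{chen} by means of \eqref{shift} and apply $T_\bc$. Since $T_\bc$ is
multiplicative and commutes with $D$, also on series
(Subsection \ref{sub:poly}),
\[
 T_\bc\x_{st}=T_\bc\x_{su}
 +\sum_{n\geq0}\frac1{n!}\,(T_\bc\x_{su})^n\,D^nT_\bc\x_{ut}.
\]
By \eqref{shift} again, this is Chen's relation for $T_\bc\x$.

By \eqref{subst}, the monomials of $T_\bc\z_\lk$ have length between $1$ and
$N_\mfl$. As $T_\bc\z^\gamma$ is a product of such polynomials,
\[
 (T_\bc\z^\gamma)_\beta\neq0\quad\Longrightarrow\quad
 \ell(\gamma)\leq\ell(\beta)\leq\sum_{\lk}N_\mfl\,\gamma\lk
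 \leq\frac{|\gamma|}{\theta}.
\]
Hence the sum in
$(T_\bc\x_{st})_\beta=\sum_{\gamma\in\pop}(T_\bc\z^\gamma)_\beta\,\x_{st\,\gamma}$
is finite. By \eqref{inhom} and $|t-s|\leq1$, each of its nonzero terms is
$\lesssim|t-s|^{|\gamma|}\leq|t-s|^{\theta\ell(\beta)}$. This proves
\eqref{holder} for $T_\bc\x$ with exponent $\theta$.

For (i) and (ii), take $\alpha_\mfl=\alpha$ and $N_\mfl=N$. For (iii), take
$N_\mfl=N$ for $\mfl\in\subL$, and $N_\mfl=1$ for $\mfl\notin\subL$, where
$c_\mfl=0$.
\end{proof}

\begin{remark}
In \cite{Lin}, the conditions on the monomials of $\bc$ that define
$R^{(N)}_{\geq2}$ and $R^{(N)}_\subL$ inside $R^{(N)}$ supply the positive gradings
required for transposition. They play no role above, because Taylor's formula for
a polynomial always terminates. This agrees with \cite{BCFP} and \cite{BBH}, where
no such conditions are imposed. For example, let $\mfL=\{0,1\}$, $\alpha_0=1$ and
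$\alpha_1=\alpha$. The It\^o--Stratonovich counterterm
$c_0=\frac12\z_{(1,0)}\z_{(1,1)}$, $c_1=0$ has $N_0=2$ and $N_1=1$, and the theorem
gives $\theta=\alpha\wedge\frac12$.
\end{remark}

\begin{remark}
The composition rule for translations can also be read off from
Proposition \ref{prop:subst}. The algebra morphism $T_\bb T_\bc$ sends
$\z_\lk=\frac1{k!}D^k\z_{(\mfl,0)}$ to
$\frac1{k!}D^k(\z_{(\mfl,0)}+b_\mfl+T_\bb c_\mfl)$. Therefore
$T_\bb T_\bc=T_{\bb+T_\bb\bc}$, where $T_\bb$ acts on $\bc$ componentwise.
\end{remark}

\section{Connection to trees}\label{sec:trees}

The polynomial ring also gives direct access to the insertion morphism of
\cite[Subsection 5.3]{Lin}, which is proved there by recursion on trees. Let
$\tau$ be a rooted tree in which each node $v$ has a label $\mfl(v)\in\mfL$ and
$k(v)$ children. The dictionary of \cite{Lin} is the linear map given by
\begin{equation}\label{dict}
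 \Psi[\tau]:=\prod_{v\in\tau}k(v)!\,\z_{(\mfl(v),k(v))}
 =\prod_{v\in\tau}D^{k(v)}\z_{(\mfl(v),0)} .
\end{equation}
It takes values in $T$, since a tree has one more node than it has edges.

The insertion $\tau'\trir_{\mathrm{ins},\mfl}\tau$ is the labelled version of the
product of Calaque, Ebrahimi-Fard and Manchon \cite{CEFM}. It is a sum over the
nodes $v$ of $\tau$ with label $\mfl$, and over the maps $\phi$ from the children
of $v$ to the nodes of $\tau'$. The summand is the tree in which $v$ is replaced
by $\tau'$, the root of $\tau'$ taking the place of $v$, and each child $u$ of $v$
is attached to $\phi(u)$. On the side of multi-indices, for $p\in T$ let
$p\trineg_\mfl$ be the derivation \eqref{gen} with $c_\mfl=p$ and all other entries
zero.

\begin{proposition}
For all trees $\tau,\tau'$ and all $\mfl\in\mfL$,
\[
 \Psi[\tau'\trir_{\mathrm{ins},\mfl}\tau]=\Psi[\tau']\trineg_\mfl\Psi[\tau].
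\]
\end{proposition}

\begin{proof}
Fix a node $v$ of $\tau$ with label $\mfl$. Inserting $\tau'$ at $v$ leaves the
factors of the other nodes in \eqref{dict} unchanged. After summing over $\phi$,
the factor $D^{k(v)}\z_{(\mfl,0)}$ is replaced by
\[
 \sum_\phi\prod_{w\in\tau'}D^{k(w)+\#\phi^{-1}(w)}\z_{(\mfl(w),0)}
 =D^{k(v)}\Psi[\tau'],
\]
by the Leibniz rule. The derivation $\Psi[\tau']\trineg_\mfl$ makes the same
replacement in this factor, and it annihilates the factors with other labels.
Summing over $v$ proves the claim.
\end{proof}

\end{document}
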